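\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\covol}{\operatorname{covol}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\hot}{h^0_\theta}
\newcommand{\lhot}{\underline{h}^0_\theta}
\newcommand{\uhot}{\overline{h}^0_\theta}
\newcommand{\lhut}{\underline{h}^1_\theta}
\newcommand{\uhut}{\overline{h}^1_\theta}
\newcommand{\ol}{\overline}
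\newcommand{\Eb}{\overline{E}}
\newcommand{\Lb}{\overline{L}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\Nb}{\overline{N}}
\newcommand{\Sb}{\overline{S}}
\newcommand{\Wb}{\overline{W}}
\newcommand{\Eh}{\widehat{E}}
\newcommand{\Wh}{\widehat{W}}
\newcommand{\Ebh}{\widehat{\overline{E}}}
\newcommand{\Fbh}{\widehat{\overline{F}}}
\newcommand{\Ubh}{\widehat{\overline{U}}}
\newcommand{\Wbh}{\widehat{\overline{W}}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Theta invariants of projective limits]{Theta invariants of projective limits of Euclidean lattices:\\ a zero--one law and an exact formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bost has attached two invariants $\lhot\leq\uhot$ to a pro-Hermitian vector bundle over the ring of integers of a number field. He proved that they are finite and equal for the limit of a projective system that remains summable after its metrics are shrunk. We compute the gap between them for every pro-Hermitian vector bundle: it is the infimum of $\uhot$ over the open saturated subbundles. It follows that summability alone implies equality, and that it characterizes the bundles whose two invariants are finite and equal.

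The formula comes from a zero--one law, valid for any countable projective system of Euclidean lattices with contracting transition maps. The limit of their Gaussian probability measures either is the discrete Gaussian measure on the vectors of finite norm, or gives these vectors no mass.

We also show that the two invariants take all pairs of values $a\leq b$, and that, over number fields of large discriminant, $\uhot$ is neither additive nor preserved by direct image.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

\subsection{Pro-Hermitian vector bundles and the gap between their $\theta$-invariants}
In this article we determine when, and by how much, the $\theta$-invariant of Euclidean lattices fails to commute with projective limits.

\subsubsection{}\label{defs}
For a set $X$ of vectors in a normed space, put
$$\rho(X):=\sum_{x\in X}e^{-\pi\Vert x\Vert^2}.$$
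The $\theta$-invariant of a Euclidean lattice $\Eb=(E,\Vert\cdot\Vert)$ is $\hot(\Eb):=\log\rho(E)$. Let $K$ be a number field. A Hermitian vector bundle $\Eb$ over $\Spec\OK$ has an underlying Euclidean lattice $\pi_*\Eb$, with $\Vert x\Vert^2=\sum_{\sigma:K\hookrightarrow\C}\Vert x\Vert_\sigma^2$, and one sets $\hot(\Eb):=\hot(\pi_*\Eb)$.

Following Bost \cite{Bo}, a \emph{pro-Hermitian vector bundle} $\Ebh$ is the limit of an \emph{admissible system}
\begin{equation}\label{system}
\Eb_0\stackrel{q_0}{\longleftarrow}\Eb_1\stackrel{q_1}{\longleftarrow}\Eb_2\stackrel{q_2}{\longleftarrow}\cdots
\end{equation}
of Hermitian vector bundles. This means that each $q_i$ is surjective and that $\Eb_i$ carries the quotient metrics. The module $\Eh=\varprojlim E_i$ has its pro-discrete topology, and the set $\cU(\Eh)$ of its open saturated submodules is countable and directed by reverse inclusion. Each $U\in\cU(\Eh)$ gives a quotient bundle $\Eb_U$ of finite rank, with module $\Eh/U$. The norm of $x\in\Eh$ is the supremum, possibly infinite, of the norms of its images in these quotients. If $\Lambda$ is the group of vectors of finite norm, the lower and upper $\theta$-invariants are
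$$\lhot(\Ebh)=\log\rho(\Lambda),\qquad \uhot(\Ebh)=\liminf_{U\in\cU(\Eh)}\hot(\Eb_U).$$
By \cite[\S\S6.2--6.3]{Bo}, they satisfy
\begin{equation}\label{chain}
\lhot(\Ebh)\leq\uhot(\pi_*\Ebh)\leq\uhot(\Ebh)\leq\liminf_i\hot(\Eb_i).
\end{equation}

\subsubsection{}
The main theorem of \cite{Bo}, Theorem 7.1.1, states that $\hot(\Eb_i)$ converges and that the four terms of \eqref{chain} are finite and equal, provided that
\begin{equation}\label{strong}
\sum_{i}\hot\big(\ol{\ker q_i}\otimes\ol{\mathcal O}(\varepsilon)\big)<+\infty\quad\text{for some }\varepsilon>0.
\end{equation}
Here the twist multiplies the metrics by $e^{-\varepsilon}$. The converse \cite[Theorem 7.6.1]{Bo}, stated over $\Z$, deduces from $\lhot(\Ebh)=\uhot(\Ebh)<+\infty$ only the existence of a defining system that is \emph{summable}:
\begin{equation}\label{summable}
\sum_{i}\hot(\ol{\ker q_i})<+\infty.
\end{equation}
Under \eqref{summable}, Bost shows that the Gaussian measures on the $E_i$ converge to a measure on $\Eh$. The twist is needed in his proof to show that this measure puts no mass on the vectors of infinite norm.

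\subsubsection{}
Each $U\in\cU(\Eh)$ is itself the module of a pro-Hermitian vector bundle $\Ubh$, the limit of the subbundles $\ol{U/U'}\subset\Eb_{U'}$ for $U'\subset U$. We prove that \emph{every} pro-Hermitian vector bundle satisfies
\begin{equation}\label{introformula}
\uhot(\Ebh)=\lhot(\Ebh)+\inf_{U\in\cU(\Eh)}\uhot(\Ubh)
\end{equation}
in $[0,+\infty]$. There is a similar formula for the gap between $\lhot(\Ebh)$ and the upper or lower limit of $\hot(\Eb_i)$, along any system. In particular, the conclusion of Bost's theorem holds under \eqref{summable}, and we obtain a necessary and sufficient condition for it.

These formulas follow from a zero--one law. The Gaussian probability measures on the $E_i$ always converge to a measure $\beta$ on $\Eh$, and we show that $\beta(\Lambda)$ is $0$ or $1$. No finiteness assumption is needed, and the transition maps need not be surjective or admissible.

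\subsubsection{}
The study of lattices through their Gaussian measures goes back to Banaszczyk \cite{Ba93}. The closest work after \cite{Bo} is the monograph of Bost and Charles \cite{BC}, which develops the dual theory, for Hermitian quasi-coherent sheaves. The idea of building a limit measure for an arbitrary object from the inequalities of Regev and Stephens-Davidowitz \cite{RS} is theirs, as is the use of the invariants of ``tails'' such as the last term of \eqref{introformula}. We claim no novelty for the construction of $\beta$ or the computation of its atoms, and reprove both in the generality needed here. The new point is that $\beta$ cannot have both an atom and a part outside $\Lambda$. To our knowledge, this has been available only under \eqref{strong}, or under a continuity assumption on the limit theta function as in \cite[Theorem 7.3.4]{Bo}.

Our starting point is the identity behind \cite{RS}. It is a form of Riemann's theta relations, and is akin to Ginibre's duplication of variables \cite{Gi}. We apply it after adding continuous Gaussian coordinates, and combine it with an anti-concentration estimate in these coordinates.

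\subsection{Contents}
Section \ref{sec:main} states the main theorem and its corollaries. Section \ref{sec:prel} collects preliminaries, and Section \ref{sec:ineq} proves the finite dimensional inequality on which the argument rests. The main theorem is proved in Sections \ref{sec:I} and \ref{sec:II}, and its corollaries in Section \ref{sec:cor}.

Section \ref{sec:ex} is devoted to examples. It shows that both cases of the zero--one law occur, and that the two terms on the right of \eqref{introformula} take arbitrary values. It also gives a negative answer, over fields of large discriminant, to the question of the additivity of $\uhot$ raised in \cite[\S6.3.2]{Bo}. We do not settle that question over $\Z$.

\subsection{Notation and conventions}
A \emph{contraction} of Euclidean lattices is a homomorphism whose real extension has operator norm at most $1$. Sublattices carry the induced norm. The \emph{Gaussian probability measure} of $\Lb$ is
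$$\beta_{\Lb}:=\rho(L)^{-1}\sum_{x\in L}e^{-\pi\Vert x\Vert^2}\delta_x .$$
We write $\PP$ and $\EE$ for probability and expectation, and $t_+:=\max(t,0)$. References to \cite{Bo} follow the numbering of the arXiv version.

\section{Main theorem}\label{sec:main}

By a \emph{contracting system} $\Eb_\bullet$ we mean a projective system of Euclidean lattices $(\Eb_i)_{i\in I}$, indexed by a countable directed set, whose transition maps $p_{ij}:E_j\to E_i$ $(i\leq j)$ are contractions. Let $\Eh:=\varprojlim E_i$, with its projections $p_i$, and put
$$U_i:=\ker p_i,\qquad N_{ij}:=\ker p_{ij},\qquad \Vert x\Vert:=\sup_i\Vert p_i(x)\Vert\quad(x\in\Eh),$$
$$\Lambda:=\{x\in\Eh\mid\Vert x\Vert<+\infty\},\qquad\lhot(\Eb_\bullet):=\log\rho(\Lambda).$$

\begin{theorem}\label{main}
Let $\Eb_\bullet$ be any contracting system.

1) There is a unique Borel probability measure $\beta$ on $\Eh$ such that, for every $i$, the measures $p_{ij*}\beta_{\Eb_j}$ converge to $p_{i*}\beta$ in total variation.

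2) The mass $\beta(\Lambda)$ is $0$ or $1$. If it is $0$, then $\beta$ has no atom. If it is $1$, then $\rho(\Lambda)$ is finite and
\begin{equation}\label{discrete}
\beta=\rho(\Lambda)^{-1}\sum_{x\in\Lambda}e^{-\pi\Vert x\Vert^2}\delta_x .
\end{equation}
The second case holds whenever $\liminf_j\hot(\Eb_j)<+\infty$.

3) The following equalities hold in $[0,+\infty]$:
\begin{align}
\liminf_j\hot(\Eb_j)&=\lhot(\Eb_\bullet)+\inf_i\,\liminf_j\hot(\Nb_{ij}),\label{finf}\\
\limsup_j\hot(\Eb_j)&=\lhot(\Eb_\bullet)+\inf_i\,\limsup_j\hot(\Nb_{ij}).\label{fsup}
\end{align}
\end{theorem}

The first corollary is the sharp form of \cite[Theorem 7.1.1]{Bo}.

\begin{corollary}\label{corsystem}
Let $\Ebh$ be the limit of an admissible system \eqref{system} over $\Spec\OK$. The following conditions are equivalent:
\begin{enumerate}
\item[(i)] the sequence $\hot(\Eb_i)$ has a finite limit, and
$$\lhot(\Ebh)=\uhot(\pi_*\Ebh)=\uhot(\Ebh)=\lim_{i\to\infty}\hot(\Eb_i);$$
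\item[(ii)] $\lim_{i\to\infty}\limsup_{j\to\infty}\hot\big(\ol{\ker(E_j\to E_i)}\big)=0$.
\end{enumerate}
They hold whenever the system is summable.
\end{corollary}

The second one does not refer to a chosen system.

\begin{corollary}\label{corbundle}
Formula \eqref{introformula} holds for every pro-Hermitian vector bundle $\Ebh$ over $\Spec\OK$. Moreover, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\lhot(\Ebh)=\uhot(\Ebh)<+\infty$;
\item[(ii)] $\inf_{U\in\cU(\Eh)}\uhot(\Ubh)=0$;
\item[(iii)] $\Ebh$ is the limit of a summable admissible system.
\end{enumerate}
\end{corollary}

A dual statement, for the sheaves considered in \cite{BC}, is given in Corollary \ref{cordual}.

\section{Preliminaries}\label{sec:prel}

\subsection{Consequences of the Poisson formula}
Let $\Lb$ be a Euclidean lattice of rank $n$. For $x\in L_\R$, the Poisson formula reads
$$\rho(x+L)=\covol(\Lb)^{-1}\sum_{\xi\in L^\vee}e^{-\pi\Vert\xi\Vert^2}\cos 2\pi\xi(x).$$
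Hence $\rho(x+L)\leq\rho(L)$, the mean of $\rho(x+L)$ over $L_\R/L$ is $\covol(\Lb)^{-1}$, and $\rho(L)\geq\covol(\Lb)^{-1}$. Comparing the dual lattices, we also get
\begin{equation}\label{poisson}
\rho(L/M)\leq\covol(\ol M)\,\rho(L)\qquad\text{and}\qquad\rho(tL)\leq t^{-n}\rho(L)
\end{equation}
for every saturated sublattice $M$ and every $t\in\,]0,1]$. The next lemma is standard; compare \cite[\S2.8]{Bo}.

\begin{lemma}\label{basic}
Let $p:\Lb\to\Gb$ be a contraction with kernel $N$, and let $\nu:=p_*\beta_{\Lb}$.

1) For every $x\in G$, we have $\nu(\{x\})\leq e^{-\pi\Vert x\Vert^2}\nu(\{0\})$. Consequently $\hot(\Lb)\leq\hot(\Nb)+\hot(\Gb)$.

2) For every $X\subset G$ and $f\in L$, we have $\nu(X+p(f))+\nu(X-p(f))\geq 2e^{-\pi\Vert f\Vert^2}\nu(X)$.
\end{lemma}

\begin{proof}
1) We may assume that $x=p(y)$. Write $y=y'+y''$, with $y'$ orthogonal to $N_\R$ and $y''\in N_\R$. Then $\Vert y'\Vert\geq\Vert x\Vert$, and
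$$\rho(y+N)=e^{-\pi\Vert y'\Vert^2}\rho(y''+N)\leq e^{-\pi\Vert x\Vert^2}\rho(N).$$
Summing over $x$ gives the second assertion.

2) Sum the inequality $e^{-\pi\Vert y+f\Vert^2}+e^{-\pi\Vert y-f\Vert^2}\geq 2e^{-\pi\Vert f\Vert^2}e^{-\pi\Vert y\Vert^2}$ over $y\in p^{-1}(X)$.
\end{proof}

\subsection{Sums and differences of Gaussian vectors}\label{doubling}
Let $p:\Lb\to\Gb$ be a contraction. The quadratic form $\Vert x\Vert^2-\Vert p(x)\Vert^2$ is non-negative on $L_\R$. Choose a linear map $\tau$ from $L_\R$ to a Euclidean space $H$ such that this form equals $\Vert\tau(x)\Vert^2$. Let
$$Y:=G\times H,$$
with the orthogonal sum norm and the product of the counting and Lebesgue measures. The map $(p,\tau)$ preserves norms, and we use it to regard $L$ as a discrete subgroup of $Y$.

Let $u\in L$ and $v\in Y$ be independent random vectors. The law of $u$ is $\beta_{\Lb}$, and the density of $v$ is $\rho(G)^{-1}e^{-\pi\Vert v\Vert^2}$. Thus the two components of $v$ are independent. The first has law $\beta_{\Gb}$, and the second is a centered Gaussian vector of covariance $(2\pi)^{-1}\mathrm{Id}$. Put
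$$a:=v+u,\qquad b:=v-u,\qquad g(y):=e^{-\pi\Vert y\Vert^2/2}.$$
The vectors $a$ and $b$ have the same class $\omega$ in $Y/2L$.

\begin{lemma}\label{iid}
Conditionally on $\omega$, the vectors $a$ and $b$ are independent, with the same law
$$P_\omega(\{y\})=g(y)/\Theta(\omega)\quad(y\in\omega),\qquad\text{where }\Theta(\omega):=\sum_{y\in\omega}g(y).$$
\end{lemma}

\begin{proof}
We have $g(v+u)g(v-u)=e^{-\pi\Vert u\Vert^2}e^{-\pi\Vert v\Vert^2}$. For every Borel function $F\geq0$ on $Y\times Y$, it follows that
\begin{align*}
\rho(L)\rho(G)\,\EE F(a,b)&=\sum_{x\in L}\int_YF(y,y-2x)\,g(y)g(y-2x)\,dy\\
&=\int_{Y/2L}\ \sum_{y,y'\in\omega}F(y,y')\,g(y)g(y')\,d\omega,
\end{align*}
where $d\omega$ is the quotient Haar measure.
\end{proof}

We recover the following monotonicity property from \cite{RS}.

\begin{corollary}\label{mono}
For every homomorphism $\xi:G\to\R$,
$$\int\cos\xi\;d(p_*\beta_{\Lb})\geq\int\cos\xi\;d\beta_{\Gb}.$$
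\end{corollary}

\begin{proof}
Extend $\xi$ to $Y$ through the projection onto $G$. Then
$$\cos\xi(u)-\cos\xi(v)=2\sin(\xi(a)/2)\sin(\xi(b)/2).$$
By Lemma \ref{iid}, the conditional expectation of the right-hand side is twice a square.
\end{proof}

\section{A dimension-free inequality for Gaussian measures}\label{sec:ineq}

In this section, we consider four Euclidean lattices and three contractions
$$\Lb_3\lra\Lb_2\lra\Lb_1\lra\Lb_0 .$$
Let $u$ be a random vector of law $\beta_{\Lb_3}$, with images $u_2,u_1,u_0$. Let $v_1$ be an independent random vector of law $\beta_{\Lb_1}$, with image $v_0$ in $L_0$. Put
$$A:=\PP(u_0=0),\qquad B:=\PP(v_0=0),\qquad C:=\PP(u_2=0).$$

\begin{proposition}\label{key}
We have $B\leq A$, $C\leq A$, and
\begin{equation}\label{eqkey}
B\cdot\PP\big(\Vert u_2\Vert^2-\Vert u_1\Vert^2\geq1\big)\leq3\,(A-C)+3\sqrt{A-B}.
\end{equation}
\end{proposition}

The idea is the following. If $A-B$ is small, the image of $P_\omega$ in $L_0$ is nearly symmetric. If $A-C$ is small, each of its atoms comes essentially from a single cell, in the sense defined below. On the event $v_0=0$, the cells of $a$ and $b$ must then have nearly equal masses. But the ratio of these masses is log-normal, and it is spread out unless $\Vert u_2\Vert^2-\Vert u_1\Vert^2$ is small.

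\subsection{Cells}
Choose Euclidean spaces $V,V'$ and linear maps $T:L_{2,\R}\to V$ and $T':L_{3,\R}\to V'$ such that
$$\Vert Tx_2\Vert^2=\Vert x_2\Vert^2-\Vert x_1\Vert^2,\qquad\Vert T'x\Vert^2=\Vert x\Vert^2-\Vert x_2\Vert^2,$$
where the subscripts denote images in $L_{2,\R}$ and $L_{1,\R}$. We apply \ref{doubling} to $\Lb_3\to\Lb_1$, with $H=V\oplus V'$ and $\tau(x)=(Tx_2,T'x)$. Thus $Y=L_1\times V\times V'$, and
$$v=(v_1,z,z'),\qquad a=(v_1+u_1,\ z+Tu_2,\ z'+T'u),\qquad b=(v_1-u_1,\ z-Tu_2,\ z'-T'u).$$
Let $N:=\ker(L_3\to L_2)$. As a subgroup of $Y$, it lies in $\{0\}\times\{0\}\times V'$. Let $\varphi:Y\to L_0$ be the composition $Y\to L_1\to L_0$.

We call \emph{cells} of $\omega$ the cosets of $2N$ contained in $\omega$, and write $[y]$ for the cell of $y$. The map $\varphi$ is constant on each cell. For a cell $\alpha$ and for $x\in L_0$, put
$$w(\alpha):=P_\omega(\alpha)>0,\qquad m(x):=P_\omega(\varphi=x)=\sum_{\varphi(\alpha)=x}w(\alpha).$$
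These are random quantities, depending on $\omega$. All the lattices are torsion free, so
$$u_0=0\iff\varphi(a)=\varphi(b),\qquad v_0=0\iff\varphi(a)=-\varphi(b),\qquad u_2=0\iff[a]=[b].$$
Lemma \ref{iid} therefore gives
\begin{equation}\label{ABC}
A=\EE\sum_xm(x)^2,\qquad B=\EE\sum_xm(x)m(-x),\qquad C=\EE\sum_\alpha w(\alpha)^2.
\end{equation}
In particular $C\leq A$, and
\begin{equation}\label{AminusB}
A-B=\frac12\,\EE\sum_x\big(m(x)-m(-x)\big)^2=\EE\sum_x\big(m(x)-m(-x)\big)_+^2\geq0.
\end{equation}
We shall estimate from above and from below the number
$$J:=\EE\big[\one_{v_0=0}\,(1-e^{\ell})_+\big],\qquad\text{where }\ell:=\log\frac{w([b])}{w([a])}.$$

\subsection{The upper bound}
By Lemma \ref{iid},
$$J=\EE\sum_x\ \sum_{\varphi(\alpha')=-x}w(\alpha')\sum_{\varphi(\alpha)=x}\big(w(\alpha)-w(\alpha')\big)_+ .$$
The innermost sum is at most $(m(x)-w(\alpha'))_+$. Indeed, if it is not zero, then $w(\alpha')$ is subtracted at least once from a sum of masses that is at most $m(x)$. Since $w(\alpha')\leq m(-x)$, we also have
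$$\big(m(x)-w(\alpha')\big)_+\leq\big(m(x)-m(-x)\big)_++\big(m(-x)-w(\alpha')\big).$$
Multiply by $w(\alpha')$, sum, and use \eqref{ABC}. This gives
$$J\leq\EE\sum_xm(-x)\big(m(x)-m(-x)\big)_++A-C.$$
By the Cauchy--Schwarz inequality and \eqref{AminusB}, the first term is at most $\sqrt{A(A-B)}$. As $A\leq1$, we obtain
\begin{equation}\label{Jup}
J\leq\sqrt{A-B}+A-C.
\end{equation}

\subsection{The lower bound}
Replacing $u$ by $-u$ preserves the joint law of $(u,v)$ and changes $\ell$ into $-\ell$. Since $(1-e^\ell)_++(1-e^{-\ell})_+=1-e^{-|\ell|}$, we get
\begin{equation}\label{Jsym}
2J=\EE\big[\one_{v_0=0}\,(1-e^{-|\ell|})\big].
\end{equation}
Because $N$ lies in the third factor of $Y$,
$$\Theta(\omega)\,w([a])=g(v_1+u_1)\;g(z+Tu_2)\sum_{n\in N}g(z'+T'u+2T'n).$$
The same formula holds for $b$, with $-u$ in place of $u$. Consequently
$$\ell=2\pi\langle z,Tu_2\rangle+\ell',$$
where $\ell'$ is a function of $(u,v_1,z')$ only.

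The vector $z$ is independent of $(u,v_1,z')$. Conditionally on $(u,v_1,z')$, the variable $\ell$ is therefore Gaussian, with variance $2\pi\Vert Tu_2\Vert^2$. If $\Vert Tu_2\Vert\geq1$, its conditional density is at most $1/(2\pi)$. The conditional expectation of $e^{-|\ell|}$ is then at most $1/\pi<1/3$. Since $u$ and $v_1$ are independent, \eqref{Jsym} yields
$$2J\geq\frac23\,B\cdot\PP(\Vert Tu_2\Vert\geq1).$$
Together with \eqref{Jup}, this proves Proposition \ref{key}. \qed

\section{Proof of Theorem \ref{main} -- I. The limit measure and its atoms}\label{sec:I}

From now on $\Eb_\bullet$ is a contracting system, and we write $\beta_j:=\beta_{\Eb_j}$. As $I$ has a cofinal sequence, measures pass to the limit along monotone families of sets indexed by $I$.

\subsection{Existence of $\beta$}
Fix $i$. By Lemma \ref{basic}, the measures $p_{ij*}\beta_j$ are symmetric probability measures on $E_i$ dominated by the summable function $e^{-\pi\Vert x\Vert^2}$. Such measures form a compact subset of $\ell^1(E_i)$. By Corollary \ref{mono}, the Fourier transform of $p_{ij*}\beta_j$ at any point is a non-decreasing function of $j$. Any two cluster points thus have the same Fourier transform, and $p_{ij*}\beta_j$ converges in $\ell^1(E_i)$.

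The limits obtained for the various $i$ are compatible. By Kolmogorov's extension theorem, they are the images of a unique probability measure $\beta$ on $\Eh$, which is symmetric. This proves part 1). In particular,
\begin{equation}\label{betaU}
\beta(U_i)=\lim_j\beta_j(N_{ij})=\lim_j\frac{\rho(N_{ij})}{\rho(E_j)}.
\end{equation}
By Lemma \ref{basic} we have $\rho(N_{ij})/\rho(E_j)\geq\rho(E_i)^{-1}$, so $\beta(U_i)>0$.

\subsection{The atoms of $\beta$}
Apply Lemma \ref{basic} to $p_{ij}$ and pass to the limit in $j$, then in $i$. Every closed subset $X$ of $\Eh$ is the intersection of the sets $X+U_i$. We obtain
\begin{equation}\label{atomup}
\beta(\{x\})\leq e^{-\pi\Vert x\Vert^2}\beta(\{0\})\qquad(x\in\Eh),
\end{equation}
where $e^{-\infty}=0$, and
\begin{equation}\label{shift}
\beta(X+f)+\beta(X-f)\geq2e^{-\pi\Vert f\Vert^2}\beta(X)\qquad(X\text{ closed},\ f\in\Lambda).
\end{equation}
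With $X=\{0\}$ and the symmetry of $\beta$, these give
\begin{equation}\label{atoms}
\beta(\{x\})=e^{-\pi\Vert x\Vert^2}\beta(\{0\})\qquad\text{for every }x\in\Eh.
\end{equation}

\begin{lemma}\label{packing}
If $\beta(\Lambda)>0$, then $\beta(\{0\})>0$.
\end{lemma}

\begin{proof}
Choose $R>0$ such that the closed subset $X:=\{x\mid\Vert x\Vert\leq R\}$ of $\Eh$ has positive measure. We claim that some $p_i$ is injective on $X$. This suffices: $X$ is then countable, so it contains an atom, and \eqref{atomup} applies.

Suppose that no $p_i$ is injective on $X$. Then every $U_i$ contains a non-zero vector of norm at most $2R$, and hence a multiple of it with norm in $[3R,5R]$. We may therefore choose inductively indices $i_1\leq i_2\leq\cdots$ and vectors $f_n\in U_{i_n}$ such that
$$3R\leq\Vert f_n\Vert\leq5R\qquad\text{and}\qquad\Vert p_{i_{n+1}}(f_n)\Vert>2R.$$
For $m>n$ we have $p_{i_{n+1}}(f_m)=0$, so $\Vert f_n\pm f_m\Vert>2R$. Also $\Vert2f_n\Vert>2R$. The sets $X\pm f_n$ are thus pairwise disjoint. By \eqref{shift}, their total mass is infinite, which is absurd.
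\end{proof}

\section{Proof of Theorem \ref{main} -- II. The zero--one law and the exact formula}\label{sec:II}

\subsection{}
The main step is the identity
\begin{equation}\label{product}
\beta(\{0\})\cdot\beta(\Eh\setminus\Lambda)=0.
\end{equation}
To prove it, take $i\leq j\leq k\leq l$ and apply Proposition \ref{key} to
$$\Eb_l\lra\Eb_k\lra\Eb_j\lra\Eb_i.$$
Here $A=\beta_l(N_{il})$, $B=\beta_j(N_{ij})$ and $C=\beta_l(N_{kl})$. Put
$$X_{jk}:=\{x\in\Eh\mid\Vert p_k(x)\Vert^2-\Vert p_j(x)\Vert^2\geq1\}.$$
Passing to the limit in $l$, by part 1), we get
$$\beta_j(N_{ij})\,\beta(X_{jk})\leq3\big(\beta(U_i)-\beta(U_k)\big)+3\sqrt{\beta(U_i)-\beta_j(N_{ij})}.$$
For fixed $j$, the sets $X_{jk}$ increase with $k$, and their union contains $\Eh\setminus\Lambda$. Moreover $\beta(U_k)\geq\beta(\{0\})$. Hence
$$\beta_j(N_{ij})\,\beta(\Eh\setminus\Lambda)\leq3\big(\beta(U_i)-\beta(\{0\})\big)+3\sqrt{\beta(U_i)-\beta_j(N_{ij})}.$$
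In the limit in $j$, the square root vanishes by \eqref{betaU}, so that
$$\beta(U_i)\,\beta(\Eh\setminus\Lambda)\leq3\big(\beta(U_i)-\beta(\{0\})\big).$$
Finally $\beta(U_i)$ tends to $\beta(\{0\})$, and \eqref{product} follows.

\subsection{Proof of part 2)}
If $\beta(\{0\})=0$, then $\beta$ has no atom by \eqref{atoms}, and $\beta(\Lambda)=0$ by Lemma \ref{packing}.

If $\beta(\{0\})>0$, then \eqref{atoms} shows that $\rho(\Lambda)\leq\beta(\{0\})^{-1}$. In particular $\Lambda$ is countable. By \eqref{product}, $\beta(\Lambda)=1$. Using \eqref{atoms} again, we obtain $\beta(\{0\})=\rho(\Lambda)^{-1}$ and \eqref{discrete}.

Lastly, \eqref{betaU} gives $\beta(U_i)\geq\limsup_j\rho(E_j)^{-1}$ for every $i$. Thus $\beta(\{0\})>0$ as soon as $\liminf_j\hot(\Eb_j)$ is finite.

\subsection{Proof of part 3)}
Let $c_i:=-\log\beta(U_i)$, which is finite. By \eqref{betaU}, the difference $\hot(\Eb_j)-\hot(\Nb_{ij})$ converges to $c_i$. Therefore
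\begin{equation}\label{ci}
\liminf_j\hot(\Eb_j)=c_i+\liminf_j\hot(\Nb_{ij}),\qquad\limsup_j\hot(\Eb_j)=c_i+\limsup_j\hot(\Nb_{ij}).
\end{equation}
If $\liminf_j\hot(\Eb_j)=+\infty$, these equalities show that both sides of \eqref{finf} and of \eqref{fsup} are infinite. Otherwise, by part 2), $c_i$ increases to the finite limit $-\log\beta(\{0\})=\lhot(\Eb_\bullet)$. The last terms of the equalities \eqref{ci} are non-increasing in $i$, and \eqref{finf} and \eqref{fsup} follow in the limit. \qed

\section{Summable pro-Hermitian vector bundles}\label{sec:cor}

\subsection{Proof of Corollary \ref{corsystem}}
Apply Theorem \ref{main} to the lattices $\pi_*\Eb_i$. For this system, $\lhot(\Eb_\bullet)=\lhot(\Ebh)$. Formula \eqref{fsup} shows that (i) implies (ii).

If (ii) holds, then $\limsup_j\hot(\Eb_j)$ is finite by \eqref{ci}, and equal to $\lhot(\Ebh)$ by \eqref{fsup}. In view of \eqref{chain}, this gives (i).

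Finally, Lemma \ref{basic} and induction on $j$ give
$$\hot(\Nb_{ij})\leq\sum_{i\leq n<j}\hot(\ol{\ker q_n}).$$
So a summable system satisfies (ii). \qed

\subsection{Proof of Corollary \ref{corbundle}}
Apply Theorem \ref{main} to the lattices $\pi_*\Eb_U$, indexed by $I=\cU(\Eh)$. The kernel of $E_{U'}\to E_U$ is $U/U'$, and
$$\uhot(\Ubh)=\liminf_{U'\subset U}\hot(\ol{U/U'}).$$
Thus \eqref{finf} is exactly \eqref{introformula}. By \eqref{ci}, $\uhot(\Ebh)$ is finite as soon as one of the $\uhot(\Ubh)$ is finite. The equivalence of (i) and (ii) follows. By Corollary \ref{corsystem}, (iii) implies (i).

Assume (ii), and let $(O_n)_{n\in\N}$ be a cofinal sequence in $\cU(\Eh)$. The invariant $\uhot(\Ubh)$ does not increase when $U$ shrinks, so it tends to $0$. Choose $U_0\subset O_0$ with $\uhot(\Ubh_0)<1$. Given $U_n$ with $\uhot(\Ubh_n)<2^{-n}$, we may choose $U_{n+1}\subset U_n\cap O_{n+1}$ such that
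$$\hot(\ol{U_n/U_{n+1}})<2^{-n}\qquad\text{and}\qquad\uhot(\Ubh_{n+1})<2^{-n-1}.$$
The system $(\Eb_{U_n})_{n\in\N}$ is summable, with limit $\Ebh$. \qed

\subsection{Hermitian quasi-coherent sheaves}
Let $\ol F$ be a countably generated $\OK$-module $F$, possibly with torsion, endowed with a conjugation invariant family of Hermitian seminorms on the spaces $F_\sigma$. These define a Euclidean seminorm on $F\otimes_\Z\R$. Let $F^*$ be the group of homomorphisms $F\to\Z$ of finite operator norm, and put
$$\lhut(\ol F):=\log\rho(F^*),\qquad\uhut(\ol F):=\liminf_M\lhut(\ol M),$$
where $M$ runs over the finitely generated submodules of $F$, directed by inclusion. Quotients are given the quotient seminorms.

\begin{corollary}\label{cordual}
For every $\ol F$ as above,
$$\uhut(\ol F)=\lhut(\ol F)+\inf_M\uhut(\ol{F/M}).$$
\end{corollary}

\begin{proof}
The groups $M^*$ are Euclidean lattices, and the restriction maps make them a contracting system, with $\Lambda=F^*$. For $M\subset M'$, the kernel of $M'^*\to M^*$ is isometric to $(M'/M)^*$. The modules $M'/M$ are exactly the finitely generated submodules of $F/M$. The formula is therefore \eqref{finf}.
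\end{proof}

\section{Examples}\label{sec:ex}

A pro-Euclidean lattice with $\lhot=0<\uhot$ is constructed in \cite[\S6.4.4]{Bo} from an exotic group of Banaszczyk \cite{Ba91}, with no upper bound on $\uhot$. Here we use random extensions, averaged as in \cite[\S2.8.3]{Bo}, to control both invariants. Let $d:=[K:\Q]$, and let $\Delta_K$ be the discriminant of $K$.

\begin{theorem}\label{examples}
1) For all $0\leq a\leq b\leq+\infty$, there is a pro-Hermitian vector bundle over $\Spec\OK$ with $\lhot=a$ and $\uhot=b$.

2) There is an admissible system over $\Spec\OK$ for which $\Lambda=\{0\}$ and $\beta(\Lambda)=0$.

3) If $|\Delta_K|>d^d$, there is a pro-Hermitian vector bundle $\Ebh$ such that
$$0=\lhot(\Ebh)<\uhot(\pi_*\Ebh)<\uhot(\Ebh)<+\infty.$$

4) If $|\Delta_K|\geq2^{d^2+3d+6}\,d^d$, there are pro-Hermitian vector bundles $\Ebh$ and $\Fbh$ such that
$$\uhot(\Ebh\oplus\Fbh)<\uhot(\Ebh)+\uhot(\Fbh)<+\infty.$$
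\end{theorem}

\subsection{Random successive extensions}
Equip $K_\R:=K\otimes_\Q\R$ with the norm $|y|^2=\sum_\sigma|\sigma(y)|^2$. For $\lambda>0$, let $\Sb$ be the trivial Hermitian line bundle with its metrics multiplied by $\lambda$. Put
$$s:=\Vert1\Vert_{\pi_*\Sb}=\lambda\sqrt d,\qquad\kappa:=\covol(\pi_*\Sb)=\lambda^d|\Delta_K|^{1/2},\qquad r:=\rho(S).$$
Let $(t_{kl})_{1\leq l<k}$ be independent random elements of $K_\R$, uniformly distributed in a fundamental parallelepiped of $\OK$. Let $\Wb_j$ be the module $\OK^j$ with the metrics
$$\Vert x\Vert_\sigma^2:=\lambda^2\sum_{k=1}^j|\sigma(y_k(x))|^2,\qquad\text{where }y_k(x):=x_k+\sum_{l<k}t_{kl}x_l.$$
Forgetting the last coordinate makes $(\Wb_j)_{j\in\N}$ an admissible system, with $W_0=0$ and all successive kernels equal to $\Sb$. Let $\Wbh$ be its limit. We use the notation $U_i$, $N_{ij}$, $\Lambda$, $\beta$ for this system.

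\begin{lemma}\label{random}
1) We have $\EE\rho(W_j)=1+(r-1)\sum_{m=0}^{j-1}\kappa^{-m}$, and $\Nb_{ij}$ has the same law as $\Wb_{j-i}$.

2) Almost surely, $\Lambda=\{0\}$.

3) For every realization, and every $U\in\cU(\Wh)$ strictly contained in $U_i$, there is an injective contraction $\Sb\to\ol{U_i/U}$. In particular $\uhot(\Wbh)\geq\log r$. Moreover $\uhot(\pi_*\Wbh)>0$.
\end{lemma}

\begin{proof}
Multiplication by a non-zero element of $\OK$ preserves the Haar probability measure of the torus $K_\R/\OK$. So, if $(x_1,\dots,x_{k-1})\neq0$, the class of $\sum_{l<k}t_{kl}x_l$ in this torus is uniformly distributed. It is also independent of the $t_{k'l}$ with $k'<k$.

1) The mean of $\rho(y+S)$ over the torus is $\kappa^{-1}$. Hence $\EE\rho(W_j)=r+\kappa^{-1}(\EE\rho(W_{j-1})-1)$, which gives the formula. The second assertion is clear from the definition.

2) Let $D\subset K_\R$ be a small ball centered at $0$, which injects into the torus with an image of measure $c<1$. If $x\in\Lambda\setminus\{0\}$, there is an $n$ such that $(x_1,\dots,x_n)\neq0$ and $y_k(x)\in D$ for all $k>n$. Fix a non-zero $(x_1,\dots,x_n)$. It has at most one continuation $(x_{n+1},\dots,x_k)$ with $y_{n+1},\dots,y_k\in D$. By the preliminary remark and induction on $k$, this continuation exists with probability $c^{k-n}$. There are only countably many initial segments, and the assertion follows.

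3) Let $j$ be the least index such that $U_j\subset U$. Then $j>i$. The contraction from $\Sb=\ol{U_{j-1}/U_j}$ to $\ol{U_i/U}$ is non-zero. It is injective, because $S$ has rank one and the target is torsion free. If $U$ is only a proper open saturated subgroup of $\Wh$, the same argument gives a non-zero contraction $\pi_*\Sb\to\ol{\Wh/U}$. This quotient then contains a non-zero vector of norm bounded independently of $U$, so $\uhot(\pi_*\Wbh)>0$.
\end{proof}

Suppose that $\kappa>1$. Then $\EE\rho(W_j)\leq R$ for all $j$, where
\begin{equation}\label{defR}
R:=1+\frac{(r-1)\kappa}{\kappa-1}\leq\frac{r\kappa}{\kappa-1}.
\end{equation}
By Fatou's lemma, $\liminf_j\rho(W_j)$ is almost surely finite, and at most $R$ with positive probability. Hence some realization satisfies
\begin{equation}\label{wild}
\lhot(\Wbh)=0\qquad\text{and}\qquad\log r\leq\uhot(\Wbh)\leq\log R.
\end{equation}
Observe that $R$ tends to $1$ when $\lambda$ tends to infinity.

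\subsection{Proof of Theorem \ref{examples}, 1)}
We use three properties of $\uhot$. The first one is
\begin{equation}\label{P1}
\uhot(\Ebh)\leq\uhot(\Ebh\oplus\Fbh)\leq\uhot(\Ebh)+\uhot(\Fbh).
\end{equation}
The first inequality follows from the injective contractions $\Eh/(U\cap\Eh)\to(\Eh\oplus\widehat F)/U$. The second follows by considering the submodules of the form $U\oplus U'$.

Next, let $\Ebh$ be the product of a sequence of pro-Hermitian vector bundles $\Ebh_n$, with the orthogonal sum of their metrics. Then
\begin{equation}\label{P2}
\uhot(\Ebh)=\sup_n\uhot(\Ebh_1\oplus\dots\oplus\Ebh_n).
\end{equation}
The inequality $\geq$ follows from \eqref{P1}. For the other one, note that every neighborhood of $0$ in $\Eh$ contains $U\times\prod_{k>n}\Eh_k$, for some $n$ and all small enough $U\in\cU(\Eh_1\oplus\dots\oplus\Eh_n)$.

Thirdly, every realization of $\Wbh$ satisfies
\begin{equation}\label{P3}
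\uhot\big(\Wbh{}^{\oplus n}\big)\geq\tfrac13\log n-\pi s^2.
\end{equation}
Indeed, let $\ol Q$ be the quotient of $\Wbh{}^{\oplus n}$ by an open saturated submodule that contains none of the $n$ summands. By Lemma \ref{random}, 3), applied to each summand, there is a contraction $\Sb{}^{\oplus n}\to\ol Q$ that is injective on each copy of $S$. The images $f_1,\dots,f_n$ of the basis vectors are non-zero, of norm at most $s$. Let $m$ be the largest number of them that are equal to a single vector $f$. Then $\Vert mf\Vert\leq s\sqrt m$, so the vectors $0,f,\dots,\lfloor\sqrt m\rfloor f$ have norm at most $s$. Thus $Q$ has at least $\max(n/m,\sqrt m)\geq n^{1/3}$ vectors of norm at most $s$. This proves \eqref{P3}.

If $a=b=+\infty$, a countable product of copies of $\Sb$ is a solution. Suppose that $a$ is finite, and choose a bundle $\ol F$ of finite rank with $\hot(\ol F)=a$; one may take $0$, or $\Sb$ for a suitable $\lambda$. By \eqref{wild}, for each $k\geq1$ there is a realization $\Wbh{}^{(k)}$ with $\lhot=0$ and $\uhot\leq1/k$. If $b=+\infty$, take the product of $\ol F$ and of countably many copies of $\Wbh{}^{(1)}$.

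If $b$ is finite, start from $\ol F$. At the $k$-th step, add as many copies of $\Wbh{}^{(k)}$ as possible while keeping $\uhot\leq b$. By \eqref{P1} and \eqref{P3}, only finitely many copies are added, and after this step $\uhot>b-1/k$. By \eqref{P2}, the product of all the factors has $\uhot=b$. Its vectors of finite norm are those of $F$, so it has $\lhot=a$. \qed

\subsection{Proof of Theorem \ref{examples}, 2)}
Choose $\lambda$ such that $\kappa<1$. Since $\rho(W_j)\geq\covol(\pi_*\Wb_j)^{-1}=\kappa^{-j}$, formula \eqref{betaU} gives $\beta(U_i)\leq\liminf_j\kappa^j\rho(N_{ij})$. By Fatou's lemma and Lemma \ref{random},
$$\EE\,\beta(U_i)\leq(r-1)\sum_{n>i}\kappa^n.$$
The right-hand side tends to $0$. So, almost surely, $\beta(\{0\})=0$ and $\Lambda=\{0\}$. \qed

\subsection{Proof of Theorem \ref{examples}, 3)}
The hypothesis allows us to choose $\lambda$ with $s<1<\kappa$. Take a realization satisfying \eqref{wild}. Let $U\in\cU(\Wh)$ be strictly contained in $U_i$. By Lemma \ref{random}, 3), the saturated submodule $U_i/U$ of $W_U$ contains a vector $f$ of norm at most $s$ that is primitive over $\Z$. The preimage of $\Z f$ in $\Wh$ is an open saturated subgroup contained in $U_i$. By \eqref{poisson},
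$$\rho(W_U/\Z f)\leq s\,\rho(W_U).$$
It follows that $\uhot(\pi_*\Wbh)\leq\uhot(\Wbh)+\log s<\uhot(\Wbh)$. The other assertions come from \eqref{wild} and Lemma \ref{random}. \qed

\subsection{Proof of Theorem \ref{examples}, 4)}
Choose $\lambda$ such that $s=2^{-d/2-1}$. The hypothesis on $\Delta_K$ then means that $\kappa\geq2^{d/2+3}$. Let $\Wbh$ and $\Wbh{}'$ be two independent copies of the random bundle. Let $\ol Q_j$ be the quotient of $\Wb_j\oplus\Wb{}'_j$ by the antidiagonal submodule of the two last coordinates. Its module is $W_{j-1}\oplus W'_{j-1}\oplus\OK$, and the squared norm of $(x,x',y)$ is
$$\Vert x\Vert^2+\Vert x'\Vert^2+\frac{\lambda^2}2\,\Big|\,y+\sum_{l<j}t_{jl}x_l+\sum_{l<j}t'_{jl}x'_l\,\Big|^2 .$$
The terms of $\rho(Q_j)$ with $(x,x')=0$ add up to at most $2^{d/2}r$, by \eqref{poisson}. Averaging the other terms as in Lemma \ref{random}, and using independence and \eqref{defR}, we find
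$$\EE\rho(Q_j)\leq2^{d/2}r+2^{d/2}\kappa^{-1}R^2\leq2^{d/2}r^2\Big(\frac1r+\frac{\kappa}{(\kappa-1)^2}\Big).$$
Now $r\geq\rho(s\Z)\geq1/s$, and $\kappa/(\kappa-1)^2\leq2/\kappa$ since $\kappa\geq8$. Hence $\EE\rho(Q_j)\leq\frac34r^2$.

The kernels of the maps $\Wh\oplus\Wh'\to Q_j$ form a basis of neighborhoods of $0$. By Fatou's lemma and Lemma \ref{random}, 3), some realization therefore satisfies
$$\uhot(\Wbh\oplus\Wbh{}')\leq\log(3r^2/4)<2\log r\leq\uhot(\Wbh)+\uhot(\Wbh{}').$$
The last sum is finite by \eqref{P1}. \qed

\end{document}
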